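\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\pt}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Quasineutral limit for Vlasov-Poisson\\ via a weak-strong duality estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han-Kwan and Iacobelli proved that, in dimensions two and three, Grenier's quasineutral limit for analytic data survives very small rough perturbations. We give a short proof of their theorem, which requires no bound on the density of the perturbed solution, no control of the growth of its support, and no use of its characteristics. It allows perturbations that are exponentially small in $W_1$.
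\end{abstract}

\section{Introduction}

Consider electrons moving in a uniform background of fixed ions on the torus $\bt^d=\br^d/\bz^d$, with $d=2,3$. Their distribution at time $t$ is a probability measure $f(t)$ on $\Omega:=\bt^d\times\br^d$, whose spatial marginal is denoted by $\rho_f(t)$. If $\e\in(0,1)$ is the Debye length in units of the size of the domain, $f$ solves the Vlasov-Poisson system
\begin{equation}\label{vp}
\left\{\begin{array}{l}
\pt_t f+v\cdot\na_x f+E_f\cdot\na_v f=0,\\[2pt]
E_f=-\na_x U_f,\qquad -\e^2\Delta_x U_f=\rho_f-1,
\end{array}\right.
\end{equation}
with energy
$$
\mathcal E(f):=\frac12\int_\Omega|v|^2f\,dx\,dv+\frac{\e^2}{2}\int_{\bt^d}|E_f|^2\,dx .
$$
In the \emph{quasineutral limit} $\e\to0$, the Poisson equation degenerates into a constraint, and one expects to reach the kinetic incompressible Euler system
\begin{equation}\label{formal}
\pt_t g+v\cdot\na_x g-\na_xU\cdot\na_v g=0,\qquad \rho_g=1 .
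\end{equation}

Grenier \cite{Gr96} proved this, once the plasma oscillations are filtered out, for data that are uniformly analytic in $x$. Nearly monokinetic data were treated by Brenier \cite{Br00} and Masmoudi \cite{Mas}. On the other hand, Han-Kwan and Hauray \cite{HKH} showed that perturbations of size $\e^N$ can destroy the limit, however large $N$ is.

Han-Kwan and Iacobelli proved that Grenier's result does withstand rough perturbations that are much smaller than this in a Wasserstein distance, first for $d=1$ \cite{HI1} and then for $d=2,3$ \cite[Theorem 1.7]{HI2}. The second of these theorems is our subject. Its proof rests on Loeper's stability estimate \cite{Loe}, which requires both solutions to have bounded density. The growth of the velocity support of the rough solution must therefore be estimated, by a different argument in each dimension; for $d=3$ this is done with the method of Batt and Rein \cite{BR}. Iacobelli \cite{Iac22} later sharpened Loeper's estimate by means of a nonlinear kinetic Wasserstein distance. This relaxed the smallness condition from a double to a single exponential, but the same support estimates are used. Bounds on the rough characteristics are also central in the work of Griffin-Pickering and Iacobelli on ions \cite{GPI}. See \cite{Iac26} for a recent survey. Our purpose is to show that one can do without both Loeper's estimate and the support estimates.

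\medskip

We first fix the notion of solution and the distances. We write $\la\nu,\phi\ra:=\int\phi\,d\nu$.

\begin{defi}[Weak solutions]
A weak solution of \eqref{vp} on $[0,T]$ is a narrowly continuous curve of probability measures $f(t)$ such that, for all $t\in[0,T]$ and $\psi\in C^1_c([0,t]\times\Omega)$,
\begin{equation}\label{weak}
\la f(t),\psi(t)\ra=\la f(0),\psi(0)\ra+\int_0^t\la f(s),\,\pt_s\psi+v\cdot\na_x\psi+E_f\cdot\na_v\psi\ra\,ds .
\end{equation}
The field $E_f$ always lies in $L^\infty_tL^1_x$. Below, either $f$ is a bounded function or $E_f$ is continuous, so the last term makes sense. A solution \emph{in the sense of Arsenev} \cite{Ar} satisfies in addition $\|f(t)\|_\infty\le\|f(0)\|_\infty$ and $\mathcal E(f(t))\le\mathcal E(f(0))$.
\end{defi}

\begin{defi}[Distances]
For $\lambda\ge1$ and probability measures $\nu_1,\nu_2$ on $\Omega$, set
$$
\F_\lambda:=\big\{\phi\in C^1(\Omega):\ 0\le\phi\le1,\ |\na_x\phi|\le\lambda,\ |\na_v\phi|\le1\big\},
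$$
$$
D_\lambda(\nu_1,\nu_2):=\sup_{\phi\in\F_\lambda}\la\nu_2-\nu_1,\phi\ra .
$$
We denote by $W_p$ the usual Wasserstein distances \cite{Vil}. Recall that $W_1\le W_2$, and that $W_1(\nu_1,\nu_2)$ is the supremum of $\la\nu_2-\nu_1,\phi\ra$ over all $\phi\in C^1(\Omega)$ with $|\na\phi|\le1$.
\end{defi}

Since $\F_\lambda$ is invariant under $\phi\mapsto1-\phi$ and the two masses are equal, $D_\lambda$ is symmetric. Clearly $D_\lambda\le\min\{1,2\lambda W_1\}$. Moreover, if $u\in C^1(\Omega)$ and $b>0$, the choice $\phi=\frac12\pm\frac u{2b}$ shows that
\begin{equation}\label{test}
|u|\le b,\quad|\na_xu|\le b\lambda,\quad|\na_vu|\le b
\qquad\Longrightarrow\qquad
|\la\nu_1-\nu_2,u\ra|\le2b\,D_\lambda(\nu_1,\nu_2).
\end{equation}

We next describe the unperturbed solutions. Grenier writes them as superpositions of fluids, indexed by a probability space $(\M,\mu)$:
\begin{equation}\label{layers}
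g_\e(t,x,v)=\int_\M\rho^\theta_\e(t,x)\,\delta_{v=v^\theta_\e(t,x)}\,d\mu(\theta).
\end{equation}
Here $\rho_\e^\theta\ge0$, the total mass is $1$, and $(\rho_\e^\theta,v_\e^\theta)_{\theta\in\M}$ is a classical solution of
\begin{equation}\label{fluid}
\pt_t\rho^\theta_\e+\div(\rho^\theta_\e v^\theta_\e)=0,\qquad
\pt_tv^\theta_\e+v^\theta_\e\cdot\na v^\theta_\e=E_{g_\e}.
\end{equation}
Then $g_\e$ is a weak solution of \eqref{vp}. Likewise, a solution of
\begin{equation}\label{limit-fluid}
\pt_t\rho^\theta+\div(\rho^\theta v^\theta)=0,\qquad
\pt_tv^\theta+v^\theta\cdot\na v^\theta=-\na U,\qquad
\int_\M\rho^\theta\,d\mu(\theta)=1
\end{equation}
yields a weak solution $g=\int_\M\rho^\theta\delta_{v=v^\theta}\,d\mu(\theta)$ of \eqref{formal}. It is convenient to give a name to the conclusion of Grenier's theorem.

\begin{defi}\label{def:G}
The solutions \eqref{layers} form a \emph{Grenier family} on $[0,T]$, with limit $g$, if:
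\begin{itemize}
\item[(G1)] the $\rho_\e^\theta$ are bounded in $C([0,T];C^1(\bt^d))$, uniformly in $\e$ and $\theta$;
\item[(G2)] $g$ is given by a solution of \eqref{limit-fluid}, and there are complex conjugate vector fields $d_\pm\in C([0,T];C^1(\bt^d))$, the \emph{correctors}, such that for every $\theta\in\M$
$$
\eta_\e(\theta):=\sup_{t\in[0,T]}\Big(\|\rho_\e^\theta-\rho^\theta\|_\infty+\|v_\e^\theta-\Cor_\e-v^\theta\|_\infty\Big)\xrightarrow[\e\to0]{}0,
$$
where $\Cor_\e(t,x):=\frac1i\big(d_+(t,x)e^{it/\e}-d_-(t,x)e^{-it/\e}\big)$.
\end{itemize}
\end{defi}

For $\delta>1$, let $B_\delta$ be the space of analytic functions on $\bt^d$ with norm $\|u\|_{B_\delta}:=\sum_{k\in\bz^d}|\widehat u(k)|\delta^{|k|}$.

\begin{prop}[Grenier {\cite[Theorems 1.1.2 and 1.1.3]{Gr96}}]\label{grenier}
Let $\delta_0>1$. Suppose that the initial data $\rho^\theta_{0,\e},v^\theta_{0,\e}$ are bounded in $B_{\delta_0}$ uniformly in $\e$ and $\theta$, that
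\begin{equation}\label{neutral}
\Big\|\int_\M\rho_{0,\e}^\theta\,d\mu(\theta)-1\Big\|_{B_{\delta_0}}\le C\e ,
\end{equation}
and that $\rho^\theta_{0,\e}$, $v^\theta_{0,\e}$ (for each $\theta$) and $\e E_{g_\e}(0)$ converge in the sense of distributions as $\e\to0$. Then there are $T>0$ and $\delta_1>1$ such that \eqref{fluid} has solutions with these data which are uniformly bounded in $C([0,T];B_{\delta_1})$ and form a Grenier family on $[0,T]$. The correctors are the gradient fields determined by
$$
\div\big(\pt_td_\pm+(j\cdot\na)d_\pm\big)=0,\qquad
\div d_\pm(0)=\lim_{\e\to0}\div\frac{\e E_{g_\e}(0)\pm ij_\e(0)}2,
$$
where $j_\e=\int_\M\rho_\e^\theta v_\e^\theta\,d\mu$ and $j=\int_\M\rho^\theta v^\theta\,d\mu$.
\end{prop}

A continuous datum $g_{0,\e}(x,v)$ is put in the form \eqref{layers} by taking $\M=\br^d$, $d\mu=m(\theta)\,d\theta$ for a positive weight $m$, $v^\theta_{0,\e}=\theta$ and $\rho_{0,\e}^\theta=g_{0,\e}(\cdot,\theta)/m(\theta)$. Grenier's theorem is quoted in this form in \cite[Proposition 1.5]{HI2}, for data decaying polynomially in $v$, with a further reference to \cite[Remark 1, p.~369]{Gr96}. Definition~\ref{def:G} asks for no bound on the velocities, so it covers the conclusion of that version as well.

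\medskip

We can now state the theorem.

\begin{thm}\label{main}
Let $\gamma,C_0>0$ and set $a:=2+d\max\{2,\gamma\}$. Let $(g_\e)$ be the family of solutions on $[0,T]$ that Grenier's theorem associates with analytic data $(g_{0,\e})$, or any other Grenier family, and let $g$ be its limit. There is $M>0$ with the following property. Let $(f_{0,\e})$ be probability densities satisfying, for all sufficiently small $\e$,
\begin{itemize}
\item (bounds) $\|f_{0,\e}\|_\infty\le C_0$ and $\mathcal E(f_{0,\e})\le C_0$;
\item (initial support) $f_{0,\e}(x,v)=0$ for $|v|>\e^{-\gamma}$;
\item (size of the perturbation) $W_1(f_{0,\e},g_{0,\e})\le\exp(-M\e^{-a})$.
\end{itemize}
Let $f_\e$ be any weak solution of \eqref{vp} in the sense of Arsenev with datum $f_{0,\e}$, and set
\begin{equation}\label{filter}
\widetilde f_\e(t,x,v):=f_\e\big(t,x,v+\Cor_\e(t,x)\big).
\end{equation}
Then
$$
\lim_{\e\to0}\ \sup_{t\in[0,T]}W_1\big(\widetilde f_\e(t),g(t)\big)=0 .
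$$
\end{thm}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem 1.7]{HI2}. The first two hypotheses on $f_{0,\e}$ are the same. The third is there
$$
W_2(f_{0,\e},g_{0,\e})\le\exp[-\exp(c\,\e^{-b})]
$$
for certain $b,c>0$, which implies ours for small $\e$. The analyticity of $g_{0,\e}$ serves in \cite{HI2} only to invoke Grenier's theorem. We take the same input, and neither reprove nor extend it.

Our threshold also improves on \cite[Corollary 3.3]{Iac22}, where the exponent $a$ is replaced by $2+4\max\{\beta,\gamma\}$, with $\beta>2$, if $d=2$, and by $2+2\max\{38,3\gamma\}$ if $d=3$. For $d=3$ and $\gamma\le2$, it drops from $78$ to $8$.
\end{remark}

\begin{remark}
The statement in the arXiv version of \cite{HI2} has to be read with the following adjustments, which we have incorporated.
\begin{itemize}
\item The threshold is printed as $\exp[\exp(-c\,\e^{-b})]$, which tends to $1$. The intended one is displayed above; see \cite[Remark 3.4]{Iac22}.
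\item The factors $\sqrt\e$ in the correctors come from \cite{Gr96}, whose small parameter is our $\e^2$.
\item The sign in \eqref{filter} is dictated by (G2). The filter also acts at $t=0$: if $g_{0,\e}\to g_0$, then $g(0)$ is the filtered version of $g_0$. It equals $g_0$ when the current of $g_0$ is divergence free.
\item The hypotheses of Grenier's theorem are understood. They include $\delta_0>1$, \eqref{neutral}, and the convergence of $\e E_{g_\e}(0)$, without which the correctors are not defined.
\end{itemize}
\end{remark}

\section{Overview of the paper}

The proof of Theorem~\ref{main} is the same in both dimensions and has three steps.

\begin{enumerate}
\item In Section~\ref{sec:field} we bound $\|E_f-E_g\|_{L^1}$ in terms of $D_\lambda(f,g)$, up to an error exponentially small in $\lambda$. As the norm is $L^1$, this holds for arbitrary probability measures.

\item In Section~\ref{sec:stab} we test the equation for the rough solution $f$ against functions transported by the flow of the regular solution $g$. The resulting error involves $\int|E_f-E_g|\rho_f\,dx$, which seems to call for a bound on $\rho_f$. However, to estimate $D_\lambda$ we only need \emph{lower} bounds for $\la f,\phi\ra$ with $\phi\ge0$. We may therefore cut off $\phi$ at large velocities for free. The error then sees only a bounded set of velocities, on which $\|f\|_\infty$ is enough.

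\item In Section~\ref{sec:thm} we take $\lambda$ of order $\e^{-a}$ and conclude with (G2).
\end{enumerate}

Several ingredients are borrowed. Stability in the bounded Lipschitz distance is classical for smooth forces \cite{BH,Dob,Neu}. Step 1 is a dual form of the integrated log-Lipschitz property of the Coulomb kernel, used for Vlasov-Poisson by Miot \cite{Miot} and Holding and Miot \cite{HM}. Weighting positions more heavily than velocities, so as to absorb the logarithm, is an idea taken from Lazarovici \cite{Laz} and Iacobelli \cite{Iac22}. The formulation in terms of a general reference family follows \cite{GPI}. Weak-strong estimates were proved by Hauray \cite{Hau} in $W_1$ for $d=1$, and by Lafleche and Saffirio \cite{LS} in the $L^1$ norm, assuming a bound on $\na_vg$. The ingredient that we have not seen used in this problem is the one-sided cutoff of Step 2.

\section{Proofs of Steps 1 and 2}

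\subsection{$L^1$ estimate for the electric field}\label{sec:field}

Let $G$ be the Green function of the torus, $-\Delta G=\delta_0-1$, and let $K:=-\na G$, so that $E_f=\e^{-2}K*\rho_f$. The function $G$ is smooth away from $0$, and near $0$ it differs from the fundamental solution in $\br^d$ by a smooth function. Writing $|x|$ for the distance to $0$ in $\bt^d$, we thus have
\begin{equation}\label{kernel}
|K(x)|\le C|x|^{1-d},\qquad|\na K(x)|\le C|x|^{-d}.
\end{equation}

\begin{lem}\label{lem:field}
There is a dimensional constant $c_d$ such that, for all $\kappa,\lambda\ge1$ and all probability measures $f,g$ on $\Omega$,
$$
\|K*(\rho_f-\rho_g)\|_{L^1}\le c_d\,\kappa\,\big(D_\lambda(f,g)+e^{-\kappa\lambda}\big).
$$
\end{lem}

\begin{proof}
Let $r:=e^{-\kappa\lambda}$ and $K_r(x):=\min\{1,|x|/r\}^dK(x)$. By \eqref{kernel}, $K_r$ is Lipschitz and $|\na K_r(x)|\le C\max\{|x|,r\}^{-d}$. Hence
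$$
\|K-K_r\|_{L^1}\le Cr,\qquad\|K_r\|_{L^1}\le C,\qquad\|\na K_r\|_{L^1}\le C\log\frac1r=C\kappa\lambda .
$$
The first bound gives $\|(K-K_r)*(\rho_f-\rho_g)\|_{L^1}\le2Cr$. Next, let $\xi$ be a measurable vector field with $|\xi|\le1$, and put $u(x):=\int_{\bt^d}\xi(y)\cdot K_r(y-x)\,dy$. By the other two bounds, $u$ is $C^1$, with $|u|\le C$ and $|\na u|\le C\kappa\lambda$. Applying \eqref{test} with $b=C\kappa$, we get
$$
\int_{\bt^d}\xi\cdot K_r*(\rho_f-\rho_g)\,dy=\la f-g,u\ra\le2C\kappa\,D_\lambda(f,g).
$$
It remains to take the supremum over $\xi$.
\end{proof}

\subsection{Weak-strong stability estimate}\label{sec:stab}

In this section, sup norms are also taken over $t\in[0,T]$, and $\omega_d$ is the volume of the unit ball of $\br^d$.

\begin{thm}\label{thm:stab}
Let $f,g$ be weak solutions of \eqref{vp} on $[0,T]$. Assume that $f$ is bounded, that $f(0)$ vanishes for $|v|>R_0$, and that $E_g\in C([0,T];C^1(\bt^d))$. Set
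$$
\kappa:=2T+1,\qquad R:=R_0+2T\|E_g\|_\infty+2,
$$
and let $\lambda\ge1$ satisfy
\begin{equation}\label{lambda}
\lambda^2\ge\|\na E_g\|_\infty,\qquad
\lambda\ge2\omega_dc_d\,\kappa\,\|f\|_\infty R^d\,\e^{-2}.
\end{equation}
Then, for all $t\in[0,T]$,
$$
D_\lambda(f(t),g(t))\le e^{2\lambda t}D_\lambda(f(0),g(0))+e^{-\lambda}.
$$
\end{thm}

\begin{proof}
Write $D(t):=D_\lambda(f(t),g(t))$. This function is bounded, and it is measurable as a supremum of continuous functions. Fix $t\in[0,T]$ and $\phi\in\F_\lambda$.

\smallskip\noindent\emph{Transport.}
For $s\in[0,t]$, let $\Phi_s:\Omega\to\Omega$ be the flow from time $s$ to time $t$ of
$$
\dot X=V,\qquad\dot V=E_g(\cdot,X).
$$
It is $C^1$ in $(s,x,v)$, and it changes velocities by at most $T\|E_g\|_\infty$. For $u\in C^1(\Omega)$, the function $u_s:=u\circ\Phi_s$ solves
\begin{equation}\label{dual}
\pt_su_s+v\cdot\na_xu_s+E_g\cdot\na_vu_s=0,\qquad u_t=u .
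\end{equation}
By \eqref{lambda}, a solution $(y,w)$ of the linearized flow satisfies $\dot y=w$ and $|\dot w|\le\lambda^2|y|$. So $\lambda|y|+|w|$ grows at most by a factor $e^{\lambda(t-s)}$ between times $s$ and $t$. The gradient bounds defining $\F_\lambda$ say precisely that $|\na_xu\cdot y+\na_vu\cdot w|\le\lambda|y|+|w|$ for all $y,w$. Hence, by the chain rule,
\begin{equation}\label{growth}
u\in\F_\lambda\quad\Longrightarrow\quad e^{-\lambda(t-s)}u_s\in\F_\lambda .
\end{equation}
By \eqref{weak} and \eqref{dual}, $\la g(t),u\ra=\la g(0),u_0\ra$ whenever $u$ has compact support. By dominated convergence the same holds for $\phi$:
\begin{equation}\label{forg}
\la g(t),\phi\ra=\la g(0),\phi_0\ra .
\end{equation}

\smallskip\noindent\emph{Cutoff.}
Choose $\chi=\chi(v)\in\F_\lambda$ equal to $1$ for $|v|\le R_0+T\|E_g\|_\infty$ and to $0$ for $|v|\ge R_0+T\|E_g\|_\infty+2$. Let $\psi:=\chi\phi$, so that $\psi\le\phi$ and $\psi/2\in\F_\lambda$. By the bound on the change of velocities and by \eqref{growth},
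$$
\psi_0=\phi_0\ \text{ for }|v|\le R_0,\qquad
\psi_s=0\ \text{ for }|v|\ge R,\qquad
|\na_v\psi_s|\le2e^{\lambda(t-s)} .
$$
In particular, $\psi_s$ is admissible in \eqref{weak}. Using $f\ge0$, \eqref{dual} and the support of $f(0)$, we find
\begin{align}
\la f(t),\phi\ra\ \ge\ \la f(t),\psi\ra
&=\la f(0),\psi_0\ra+\int_0^t\big\la f(s),(E_f-E_g)\cdot\na_v\psi_s\big\ra\,ds\notag\\
&\ge\la f(0),\phi_0\ra-2\omega_dR^d\|f\|_\infty\int_0^te^{\lambda(t-s)}\|E_f(s)-E_g(s)\|_{L^1}\,ds .\label{forf}
\end{align}

\smallskip\noindent\emph{Conclusion.}
Subtract \eqref{forf} from \eqref{forg}. By \eqref{growth}, $\la g(0)-f(0),\phi_0\ra\le e^{\lambda t}D(0)$. We bound the integral by Lemma~\ref{lem:field} and \eqref{lambda}, and take the supremum over $\phi\in\F_\lambda$:
$$
D(t)\le e^{\lambda t}D(0)+\lambda\int_0^te^{\lambda(t-s)}\big(D(s)+e^{-\kappa\lambda}\big)\,ds .
$$
Thus $Q(t):=e^{-\lambda t}\big(D(t)+e^{-\kappa\lambda}\big)$ satisfies $Q(t)\le Q(0)+\lambda\int_0^tQ(s)\,ds$ on $[0,T]$. Gr\"onwall's lemma gives $D(t)\le e^{2\lambda t}\big(D(0)+e^{-\kappa\lambda}\big)$, and the result follows because $2t-\kappa\le-1$.
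\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:thm}

From now on, $C$ denotes constants depending only on $d$, $T$, $C_0$ and the family $(g_\e)$, and $\e$ is small enough for the hypotheses on $f_{0,\e}$ to hold.

We first compare $f_\e$ with $g_\e$. Since $K\in L^1$, (G1) implies that $E_{g_\e}=\e^{-2}K*\rho_{g_\e}$ belongs to $C([0,T];C^1(\bt^d))$, with norm at most $C\e^{-2}$. In Theorem~\ref{thm:stab} we therefore have
$$
R_0=\e^{-\gamma},\qquad R\le C\e^{-\max\{2,\gamma\}},\qquad\|f_\e\|_\infty\le C_0,
$$
and \eqref{lambda} holds for $\lambda:=\Lambda\e^{-a}$, if $\Lambda$ is a large enough constant. We also require $\Lambda\ge1+\sup_\e\|\na_x\Cor_\e\|_\infty$, and we set $M:=(2T+1)\Lambda$. Then
$$
D_\lambda(f_{0,\e},g_{0,\e})\le2\lambda\,W_1(f_{0,\e},g_{0,\e})\le2\lambda\,e^{-(2T+1)\lambda},
$$
and so
\begin{equation}\label{close}
\sup_{t\in[0,T]}D_\lambda(f_\e(t),g_\e(t))\le(2\lambda+1)e^{-\lambda}\xrightarrow[\e\to0]{}0 .
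\end{equation}

We next filter the oscillations. Fix $t\in[0,T]$ and $\phi\in\F_1$, and let $\phi^\e(x,v):=\phi(x,v-\Cor_\e(t,x))$. Then $\la\widetilde f_\e,\phi\ra=\la f_\e,\phi^\e\ra$, and $\phi^\e\in\F_\lambda$ by the choice of $\Lambda$. Since $\rho_\e^\theta$ and $\rho^\theta$ are uniformly bounded, at time $t$ we have
\begin{align*}
\la\widetilde f_\e-g,\phi\ra
&=\la f_\e-g_\e,\phi^\e\ra+\int_\M\int_{\bt^d}\Big[\rho_\e^\theta\,\phi(x,v_\e^\theta-\Cor_\e)-\rho^\theta\,\phi(x,v^\theta)\Big]\,dx\,d\mu(\theta)\\
&\le D_\lambda(f_\e,g_\e)+C\int_\M\min\{1,\eta_\e(\theta)\}\,d\mu(\theta).
\end{align*}
By \eqref{close}, (G2) and dominated convergence,
\begin{equation}\label{BL}
\sup_{t\in[0,T]}D_1\big(\widetilde f_\e(t),g(t)\big)\xrightarrow[\e\to0]{}0 .
\end{equation}

Finally, we pass from $D_1$ to $W_1$. This is the only place where the energy is used. It gives
$$
\la\widetilde f_\e(t),|v|^2\ra\le4C_0+2\|\Cor_\e\|_\infty^2\le C,
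$$
and $g(t)$ obeys the same bound, by \eqref{BL} and lower semicontinuity. Let $\phi\in C^1(\Omega)$ satisfy $|\na\phi|\le1$. After subtracting a constant, we may assume that $|\phi|\le1+|v|$. For $N\ge1$, choose $\chi_N=\chi_N(v)\in\F_1$ equal to $1$ for $|v|\le N$ and to $0$ for $|v|\ge N+2$. Then $\chi_N\phi$ and its gradient are bounded by $5N$, while $|(1-\chi_N)\phi|\le2|v|^2/N$. We apply \eqref{test} to the first function and the moment bounds to the second, and obtain
$$
W_1\big(\widetilde f_\e(t),g(t)\big)\le10N\,D_1\big(\widetilde f_\e(t),g(t)\big)+\frac CN .
$$
Taking the supremum over $t\in[0,T]$, then letting $\e\to0$ and finally $N\to\infty$, proves Theorem~\ref{main}. \qed

\end{document}
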